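\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\ee}{\mathrm e}
\newcommand{\sv}{\mathsf v}
\newcommand{\se}{\mathsf e}
\newcommand{\Adv}{\operatorname{Adv}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\TV}{\mathrm{TV}}

\title{Rigorous Low-Degree Implications for Sparse Random Graphs:\\ Symmetry and a Sharp Noise Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
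\maketitle

\begin{abstract}
The low-degree conjecture asserts that a symmetric distribution that fools low-degree polynomials also fools efficient algorithms once noise is added. It holds for Boolean vectors~\cite{HKK} and fails for dense graphs~\cite{BHJK,Mao}. For sparse graphs, Chen and Li~\cite{CL} proved it for planted copies of a fixed graph, under a treewidth condition when the null is supercritical. We treat all symmetric distributions on sparse graphs and find a phase transition in the amount of noise.

Let $Q_n=G(n,c/n)$, let $\varepsilon$ be the noise rate, and let $\alpha\approx0.338$ be Otter's constant. If $(1-\varepsilon)c<1$ and $(1-\varepsilon)^2\max\{1,c\}<\alpha$, then every relabeling-invariant distribution with vanishing advantage at degree $(\log n)^5$ is, after noise, $o(1)$-close to $Q_n$ in total variation. The implication fails if $(1-\varepsilon)c>1$ or $(1-\varepsilon)^2>\alpha$. The critical noise rate is therefore exactly $1-\sqrt\alpha$ for $c\le1$ and exactly $1-1/c$ for $c\ge1/\alpha$. At small noise, a polynomial-time test can succeed even when the edges are $n^{\Omega(1)}$-wise independent.

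The proof has three ingredients. An $L^4$ approximation argument reduces the claim to a quasipolynomial bound on a truncated likelihood ratio. A permanent inequality reduces that bound to the information that one percolated tree retains about its shape. We bound this information by comparing random trees with random mappings.
\end{abstract}

\tableofcontents

\section{Introduction}

In many testing problems, exhaustive search detects signals far weaker than any known efficient algorithm can. Unconditional proofs of such gaps are out of reach, so the evidence for them comes from reductions and from lower bounds in restricted models. One of the most widely used models is that of low-degree polynomials~\cite{Hop,KWB}.

For a planted distribution $P$ and a null distribution $Q$, the \emph{degree-$D$ advantage} is
\begin{equation}\label{eq:adv}
\Adv_D(P,Q)=\sup_{\deg g\le D}\frac{|\E_Pg-\E_Qg|}{\sqrt{\operatorname{Var}_Qg}}
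=\big\|(dP/dQ)^{\le D}-1\big\|_{L^2(Q)} .
\end{equation}
It ignores the high-degree part of the likelihood ratio, which is the part that noise damps. Let $T_\varepsilon$ resample each coordinate from the null independently with probability $\varepsilon$. Hopkins~\cite[Conjecture~2.2.4]{Hop} proposed the following.

\begin{conjecture}[Low-Degree Conjecture, informal]
Let $Q$ be a product distribution and let $P$ be invariant under relabeling. If the advantage is bounded at a polylogarithmic degree $D\ge(\log n)^{1+\Omega(1)}$, then for fixed $\varepsilon>0$ no polynomial-time test distinguishes $T_\varepsilon P$ from $Q$ with probability $1-o(1)$.
\end{conjecture}

For the null $G(n,1/2)$, Buhai, Hsieh, Jain, and Kothari~\cite{BHJK} refuted the quasipolynomial-time version, and Mao~\cite{Mao} refuted the polynomial-time version. In the other direction, Hsieh, Kane, Kothari, Li, Mohanty, and Tiegel~\cite{HKK} proved the conjecture for Boolean vectors in a strong form: vanishing advantage makes $T_\varepsilon P$ close to $Q$ in total variation. They expected this strong form to fail for matrices. Chen and Li~\cite{CL} nevertheless obtained it for the null $G(n,c/n)$ when $P$ adds a random copy of a deterministic graph, assuming small treewidth if $c>1$. Their proof relies on the nonnegativity of the Fourier coefficients in that model.

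In this paper we ask what happens on sparse graphs when symmetry is the only structural assumption, as it is in the conjecture. We show that the strong form holds for every symmetric distribution once the noise exceeds a constant, and we determine this constant for $c\le1$ and for $c\ge2.96$.

\subsection{The Model and Main Results}

Fix $c>0$ and let $Q_n=G(n,c/n)$. A distribution $P_n$ on graphs with vertex set $[n]$ is \emph{symmetric} if it is invariant under permutations of $[n]$. We test $Q_n$ against $T_\varepsilon P_n$, and write
\[
\rho=1-\varepsilon .
\]
Otter~\cite{Ott} showed that the number of unlabeled trees with $k$ edges is $(1/\alpha+o(1))^k$, where $\alpha=0.3383\ldots$.

\begin{theorem}[Above the Noise Threshold]\label{thm:main}
Fix $c>0$ and $\varepsilon\in(0,1)$ such that
\begin{equation}\label{eq:cond}
\rho c<1\qquad\text{and}\qquad\rho^2\max\{1,c\}<\alpha .
\end{equation}
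Let $P_n$ be symmetric, and suppose that $\delta_n:=\Adv_{D_n}(P_n,Q_n)=O(1)$ for some $D_n\ge(\log n)^5$. Then, uniformly over all sets $E$ of graphs,
\[
|T_\varepsilon P_n(E)-Q_n(E)|\le\delta_n\sqrt{Q_n(E)}+o(1).
\]
In particular, $T_\varepsilon P_n$ is contiguous to $Q_n$. If $\delta_n=o(1)$, then $\|T_\varepsilon P_n-Q_n\|_{\TV}=o(1)$.
\end{theorem}

Thus, under \eqref{eq:cond}, the conjecture holds at degree $(\log n)^5$ against tests of unlimited running time. The theorem covers planted subgraphs of any treewidth, deterministic or random. It also covers distributions that are not obtained by adding edges, such as all symmetric distributions with $(\log n)^5$-wise independent edges of bias $c/n$. Our second result is a converse.

\begin{theorem}[Below the Noise Threshold]\label{thm:converse}
Fix $c>0$ and $\varepsilon\in(0,1)$ such that $\rho c>1$ or $\rho^2>\alpha$, and let $D_n=\lceil\exp((\log n)^{1/3})\rceil$. There are symmetric distributions $P_n$ with
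\[
\Adv_{D_n}(P_n,Q_n)=o(1)\qquad\text{and}\qquad\|T_\varepsilon P_n-Q_n\|_{\TV}=1-o(1).
\]
\end{theorem}

Let $\varepsilon_*(c)$ be the infimum of the noise rates at which, for every symmetric sequence $P_n$, vanishing advantage at degree $\lceil(\log n)^5\rceil$ implies $\|T_\varepsilon P_n-Q_n\|_{\TV}=o(1)$. The two theorems give the following.

\begin{corollary}[The Critical Noise Rate]
We have
\[
\varepsilon_*(c)=\begin{cases}1-\sqrt\alpha=0.418\ldots,&0<c\le1,\\ 1-1/c,&c\ge1/\alpha=2.955\ldots.\end{cases}
\]
For $1<c<1/\alpha$, we have $\sqrt{\alpha/c}\le1-\varepsilon_*(c)\le\min\{\sqrt\alpha,1/c\}$.
\end{corollary}

The tests behind Theorem~\ref{thm:converse} are not efficient. At smaller noise the conjecture fails computationally as well, so on sparse graphs its truth depends on $\varepsilon$.

\begin{theorem}[Small Noise]\label{thm:efficient}
For every $c>0$ there are symmetric distributions $P_n$ with $\Adv_{D_n}(P_n,Q_n)=0$ for some $D_n=n^{\Omega(1)}$, and a polynomial-time test that distinguishes $T_\varepsilon P_n$ from $Q_n$ with probability $1-o(1)$ whenever $\varepsilon\le1/(300(1+c))$.
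\end{theorem}

\begin{remark}[What Remains Open]
For $1<c<1/\alpha$, our bounds on $1-\varepsilon_*(c)$ differ by a factor of at most $\alpha^{-1/4}<1.32$. We expect the upper bound to be the truth, but we do not prove this. We also do not locate the noise rate at which efficient tests begin to succeed, and we have not optimized the exponent $5$.
\end{remark}

\subsection{Related Work}

\paragraph{Comparison with \cite{HKK} and \cite{CL}.}
A symmetric distribution on Boolean vectors is determined by the law of the Hamming weight. The proof in~\cite{HKK} truncates the weight, bounds the $\chi^2$-divergence by a polynomial in $n$, and lets noise remove the high degrees. We follow this outline, but for graphs there is no such one-dimensional statistic, and the divergence bound is the main difficulty. The results of~\cite{CL} hold for every $\varepsilon>0$ and at smaller degree, so Theorem~\ref{thm:main} does not contain them. Theorems~\ref{thm:converse} and~\ref{thm:efficient} show that their conclusion cannot extend to all symmetric distributions at small noise, even when $c\le1$. A later paper~\cite{CL2} proves total-variation bounds for the eigenvalues of Gaussian matrices.

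\paragraph{Correlated Random Graphs.}
The threshold $\min\{\sqrt\alpha,1/c\}$ also governs testing whether two unlabeled sparse random graphs are correlated. Feng~\cite{Feng} proved this, following work of Ding and Du~\cite{DD} and of Mao, Wu, Xu, and Yu~\cite{MWXY}. See~\cite{GMS} for the role of $\alpha$ in the analogous problem on trees. Those results concern a graph drawn from $Q_n$. They do not apply to $P_n$, which may be singular to $Q_n$. Our converse uses the statistics of~\cite{DD,MWXY} to decode a random codebook, a device that appears for Gaussian matrices in~\cite{CL2}.

\paragraph{Counterexamples from Codes.}
Theorem~\ref{thm:efficient} adapts the Reed--Solomon constructions of Holmgren and Wein~\cite{HW} and of~\cite{BHJK}. The change is that we store field elements in the shapes of tree components, which can be read in polynomial time without knowing the labeling.

\paragraph{Analytic Tools.}
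Lemma~\ref{lem:shuffle} adapts the permanent method of Han and Niles-Weed~\cite{HN} to a Poisson reference measure with a mismatched mean. The complex-analytic step in Lemma~\ref{lem:smooth} follows arguments of Pisier~\cite{Pis}, Mendel and Naor~\cite{MN}, and Eskenazis and Ivanisvili~\cite{EI}.

\section{Technical Overview}

\subsection{Why Otter's Constant Appears}
The symmetric polynomials of a graph are spanned by signed counts of unlabeled graphs. Heuristically, the count of each tree with $k$ edges is a Gaussian coordinate, which the noise multiplies by $\rho^k$. There are about $\alpha^{-k}$ such trees, so together they transmit about $\sum_k(\rho^2/\alpha)^k$ units of information. If this series diverges, there is room for a code that low-degree polynomials cannot see. If it converges, and the surviving edges do not percolate, there should be no such room.

\subsection{Reduction to a Crude Bound}
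We split the noise into three steps. The first deletes edges until the null has average degree $b<1$. The second carries most of the noise and restores the density. The third is a small amount of resampling. Lemma~\ref{lem:smooth} shows that the third step finishes the proof, provided the output of the second has squared $L^2$ norm $\ee^{o(D_n)}$ after an event of probability $o(1)$ is discarded. Discarding an event can destroy a low-degree bound, and hypercontractivity is too weak at bias $c/n$ to repair this. We use polynomial approximation in $L^4$ instead.

\subsection{Shuffling the Components}
The $L^2$ norm depends on the second step only through its correlation. We may therefore replace that step by percolation with a parameter $s\approx\rho^2c/b$, which acts on each component separately. Since the graph is unlabeled, the observer sees only a histogram of independent outputs. Lemma~\ref{lem:shuffle} bounds the divergence of this histogram by two statistics of the components. Lemma~\ref{lem:tree} shows that both are polylogarithmic under the null when $s<\alpha$, and Lemma~\ref{lem:local} transfers these bounds to $P_n$. The constraints $\rho c<b<\min\{1,c\}$ and $s<\alpha$ produce \eqref{eq:cond}.

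\section{Preliminaries}

\subsection{Notation and Conventions}
Logarithms are natural and $n$ is large. A graph $C$ has $\sv(C)$ vertices and $\se(C)$ edges. We write $\G_a=G(n,a/n)$, and $U_H$ for the law of a uniformly random relabeling of $H$. For finite measures on a countable set, put
\[
\Phi(\mu,\nu)=\sum_x\frac{\mu(x)^2}{\nu(x)} .
\]
This is convex in $\mu$ and decreasing in $\nu$. By Cauchy--Schwarz, it cannot increase when one Markov kernel is applied to both arguments.

\subsection{Edge Channels and the Fourier Expansion}
For a set $S$ of vertex pairs, let
\[
\chi^a_S(G)=\prod_{e\in S}\frac{G_e-a/n}{\sqrt{(a/n)(1-a/n)}} .
\]
These functions form an orthonormal basis of $L^2(\G_a)$. An \emph{edge channel} $W$ passes each edge indicator independently through the same binary channel. Its \emph{gap} is $\gamma=\mathbb P(1\mid1)-\mathbb P(1\mid0)$. Gaps multiply under composition, and a channel is determined by its gap together with the image of $\G_a$.

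If $W\G_a=\G_b$, then $\E_{W\mu}\chi_S^b=\kappa^{|S|}\E_\mu\chi_S^a$, where $\kappa$ is the correlation between an input bit and its output. Hence
\begin{equation}\label{eq:channel}
\Phi(W\mu,\G_b)=\sum_S\kappa^{2|S|}(\E_\mu\chi^a_S)^2,
\qquad\kappa^2=\gamma^2\,\frac{a(1-a/n)}{b(1-b/n)}\le1,
\end{equation}
and $\Adv_D(W\mu,\G_b)\le\Adv_D(\mu,\G_a)$. The noise $T_\varepsilon$ has gap $1-\varepsilon$. \emph{Percolation} $R_s$ keeps each edge with probability $s$ and adds none. It has gap $s$, maps $\G_a$ to $\G_{sa}$, and has $\kappa^2=s+o(1)$.

\subsection{Components of a Sparse Random Graph}
Fix $b>0$ and put $w=b/(n-b)$ and $x=(n-b)\ee^{-b}$. For an unlabeled connected graph $C$, let $N_C$ be the number of components of type $C$, and let
\begin{equation}\label{eq:lambda}
\lambda_C=\frac{w^{\se(C)}x^{\sv(C)}}{|\Aut C|}=\frac{w^{\se(C)-\sv(C)}(b\ee^{-b})^{\sv(C)}}{|\Aut C|}.
\end{equation}
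Suppose $C_1,\dots,C_j$ have $V=o(\sqrt n)$ vertices in total. Under $\G_b$, the expected number of ordered $j$-tuples of distinct components with these types is
\begin{equation}\label{eq:factorial}
\frac{n!}{(n-V)!}\Big(1-\frac bn\Big)^{Vn-V(V+1)/2}\prod_i\frac{w^{\se(C_i)}}{|\Aut C_i|}
=\big(1+O(V^2/n)\big)\prod_i\lambda_{C_i}.
\end{equation}

Now let $b<1$, so that $b\ee^{1-b}<1$. Choose $L=\Theta(\log n)$ with $(b\ee^{1-b})^L\le n^{-11}$. Let $\mathcal C$ be the set of unlabeled connected graphs with at most $L$ edges, and let $\Pi$ be the law of independent Poisson variables with means $(\lambda_C)_{C\in\mathcal C}$.

\begin{lemma}\label{lem:poisson}
Fix $b\in(0,1)$.
\begin{enumerate}
\item[(i)] Under $\G_b$, all components lie in $\mathcal C$ with probability at least $1-n^{-10}$.
\item[(ii)] The sum of $\lambda_C$ over cyclic $C\in\mathcal C$ with more than $v_0$ vertices is $O((b\ee^{1-b})^{v_0})$, uniformly in $v_0\ge0$. Moreover, $\Lambda:=\sum_{C\in\mathcal C}\lambda_C=O(n)$.
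\item[(iii)] There is $Z_n$ with $1/2\le Z_n=O(\sqrt n)$ such that $\G_b(N=\mathbf k)=Z_n\Pi(\mathbf k)$ whenever $\sum_{C\in\mathcal C}k_C\sv(C)=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Explore the component of a vertex by querying pairs that contain a vertex already reached. Stop when no such pair remains or $L+1$ edges have been found. This takes at most $(L+1)n$ queries. By the Chernoff bound, it finds $L+1$ edges with probability at most $(b\ee^{1-b})^{L+1}$. A union bound gives (i).

At most $v^{v+2j}$ connected graphs on $[v]$ have $v+j$ edges, for $j\ge0$. Their types contribute at most $(wv^2)^j(b\ee^{1-b})^v$ to $\Lambda$, and $wv^2=o(1)$ for $v\le L+1$. This gives the first claim of (ii). The tree identity $\sum_vv^{v-2}(b\ee^{-b})^v/v!=b-b^2/2$ then gives $\Lambda\le n(1-b/2)+O(1)$.

Counting labelings, we obtain
\[
\G_b(N=\mathbf k)=n!\Big(1-\frac bn\Big)^{\binom n2}\prod_C\frac{w^{\se(C)k_C}}{k_C!\,|\Aut C|^{k_C}}=Z_n\Pi(\mathbf k),
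\qquad Z_n=\frac{n!}{x^n}\Big(1-\frac bn\Big)^{\binom n2}\ee^\Lambda .
\]
Stirling's formula and the bound on $\Lambda$ give $Z_n=O(\sqrt n)$. Summing over $\mathbf k$ and using (i) gives $Z_n\ge1/2$.
\end{proof}

\subsection{Direct Consequences of Low-Degree Indistinguishability}
Component counts have high degree, because they require many pairs to be absent. Our first lemma shows that the advantage controls them anyway. An \emph{$m$-exploration} is a decision tree that, on every branch, queries at most $mn$ distinct pairs and finds at most $m$ edges.

\begin{lemma}\label{lem:local}
Fix $b>0$ and let $m=O(\log n)$. Let $f=\sum_jf_j$, where each $f_j$ is computed by an $m$-exploration and $\sum_j\|f_j\|_\infty\le n^{O(1)}$. If $\Adv_D(P,\G_b)\le\delta=O(1)$ for some $D\ge(\log n)^3$, then
\[
\E_Pf\le(1+\delta)\|f\|_{L^2(\G_b)}+o(1).
\]
\end{lemma}

\begin{proof}
Fix $j$. For a leaf $\tau$ of the tree, let $E_\tau^+$ and $E_\tau^-$ be the pairs found present and absent on the way to $\tau$. Put $I_\tau=\prod_{e\in E^+_\tau}G_e$ and $X_\tau=\sum_{e\in E_\tau^-}G_e$, so that $f_j=\sum_\tau f_j(\tau)I_\tau\mathbf 1\{X_\tau=0\}$.

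Let $\ell=\lceil(\log n)^2\rceil$, and define $g_j$ by replacing $\mathbf 1\{X_\tau=0\}$ with $\sum_{i<\ell}(-1)^i\binom{X_\tau}i$. The Bonferroni inequalities give
\[
|f_j-g_j|\le\|f_j\|_\infty\,\mathcal E_j,\qquad\mathcal E_j:=\sum_\tau I_\tau\binom{X_\tau}\ell .
\]
Both $g_j$ and $\mathcal E_j$ have degree at most $m+\ell\le D$.

Running the tree on a $\frac12$-percolation of $G$ shows that $\sum_\tau I_\tau2^{-|E_\tau^+|-X_\tau}=1$ for every $G$. By Cauchy--Schwarz and $\binom X\ell\le2^X\mathbf 1\{X\ge\ell\}$,
\[
\mathcal E_j^2\le\sum_\tau I_\tau2^{m+X_\tau}\binom{X_\tau}\ell^2\le2^{m-\ell}\sum_\tau I_\tau16^{X_\tau}.
\]
With $p=b/n$, the expectation of $I_\tau16^{X_\tau}$ under $\G_b$ is the probability of reaching $\tau$ times $\big(\frac{1+15p}{1-p}\big)^{|E_\tau^-|}\le\ee^{O(m)}$. Thus $\|\mathcal E_j\|_2^2\le2^{-\ell}\ee^{O(m)}=n^{-\omega(1)}$.

The polynomial $g=\sum_j(g_j+\|f_j\|_\infty\mathcal E_j)$ therefore satisfies $g\ge f$ everywhere and $\|g-f\|_2=o(1)$. Finally, $\E_Pg\le(1+\delta)\|g\|_2$ by \eqref{eq:adv}.
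\end{proof}

The second lemma reduces indistinguishability to a crude bound on most of the likelihood ratio.

\begin{lemma}\label{lem:smooth}
For every $\varepsilon\in(0,1)$ there is $\beta>0$ with the following property. Let $Q=\G_c$, and let $\mu$ be a distribution with $\Adv_{2d}(\mu,Q)\le\delta$. Write $\mu=\mu_0+\mu_1$ with $\mu_0,\mu_1\ge0$, and let $\eta$ be the mass of $\mu_1$. Then for every event $E$,
\[
|T_\varepsilon\mu(E)-Q(E)|\le\delta\sqrt{Q(E)}+\Big(1+\delta+\sqrt{\Phi(\mu_0,Q)}\Big)\ee^{-\beta d}+3\sqrt{(1+\delta)\eta}.
\]
\end{lemma}

\begin{proof}
For $z\in\mathbb C$, define $M_z\chi^c_S=z^{|S|}\chi^c_S$. We first show that $M_z$ is a contraction on complex $L^4(Q)$ for $|z|\le1/3$. Since $M_z$ is a composition of one-coordinate operators, it suffices to prove $\E|m+zX|^4\le\E|m+X|^4$ for $m\in\mathbb C$ and $\E X=0$. We have
\[
\E|m+X|^4=|m|^4+\E\Psi(X),\qquad\Psi(X):=2|m|^2|X|^2+\big(2\operatorname{Re}(\bar mX)+|X|^2\big)^2 .
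\]
Pointwise, $2|m|^2|X|^2\le\Psi(X)$ and $|X|^4\le4\Psi(X)$. Hence
\[
\Psi(zX)\le10|z|^2|m|^2|X|^2+2|z|^4|X|^4\le(5|z|^2+8|z|^4)\Psi(X)\le\Psi(X).
\]

The one-coordinate operator is affine in $z$ and is the identity at $z=1$. So $M_z$ is a contraction throughout the interior $\Omega$ of the convex hull of $\{|z|\le1/3\}\cup\{1\}$. Let $\zeta$ map $\Omega$ conformally onto the unit disc with $\zeta(0)=0$, and put $\beta=-\log|\zeta(1-\varepsilon)|>0$.

If $h$ is orthogonal to all polynomials of degree at most $d$, then $z\mapsto\E_Q[h\,M_z\mathbf 1_E]$ vanishes to order $d+1$ at $0$ and is bounded by $\|h\|_{4/3}$ on $\Omega$. By the Schwarz lemma, its modulus at $1-\varepsilon$ is at most $\ee^{-\beta d}\|h\|_{4/3}$. Put $F=M_{1-\varepsilon}\mathbf 1_E$. By duality, there is a real polynomial $g$ of degree at most $d$ with $\|F-g\|_4\le\ee^{-\beta d}$.

Now $0\le F\le1$, and
\[
T_\varepsilon\mu(E)-Q(E)=(\E_\mu g-\E_Qg)-\E_Q(F-g)+\int(F-g)\,d\mu_0+\int(F-g)\,d\mu_1 .
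\]
The first term is at most $\delta\|g\|_2\le\delta(\sqrt{Q(E)}+\ee^{-\beta d})$ in absolute value. The next two total at most $(1+\sqrt{\Phi(\mu_0,Q)})\ee^{-\beta d}$. Since $g^2$ has degree at most $2d$, we have $\E_\mu g^2\le(1+\delta)\|g\|_4^2\le4(1+\delta)$. So the last term is at most $\eta+2\sqrt{(1+\delta)\eta}$.
\end{proof}

\section{Shuffled Components and Proof of the Main Result}

\subsection{A Permanent Bound for Histograms}
Let $\nu$ be a finite measure with full support on a finite set $\mathcal Y$, and let $\Pi_\nu$ be the law of independent Poisson variables with means $(\nu(y))_{y\in\mathcal Y}$. Norms and inner products in this subsection are those of $L^2(\nu)$.

\begin{lemma}\label{lem:shuffle}
Let $K_1,\dots,K_M$ be probability measures on $\mathcal Y$, and let $\xi_i=K_i/\nu$. Let $\mu$ be the law of the histogram of independent samples $Y_i\sim K_i$. Then
\[
\Phi(\mu,\Pi_\nu)\le(\ee M)^{2\Theta+1}\ee^{19\Delta},
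\qquad\Theta:=\sum_i\|\xi_i\|^2,\quad\Delta:=\Big\|\sum_i\xi_i-1\Big\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\nu(\mathcal Y)$. At the histogram of $(y_1,\dots,y_M)$, the ratio $\mu/\Pi_\nu$ equals $\ee^\Lambda\sum_{\sigma\in S_M}\prod_i\xi_{\sigma(i)}(y_i)$. Averaging over $y_i\sim K_i$ gives
\begin{equation}\label{eq:per}
\Phi(\mu,\Pi_\nu)=\ee^\Lambda\per A,\qquad A_{ij}=\langle\xi_i,\xi_j\rangle .
\end{equation}

We first normalize the rows. Put $X=\sum_i\xi_i$ and $r_i=\sum_jA_{ij}=\int X\,dK_i$. Then $\sum_ir_i=\|X\|^2=\Delta+2M-\Lambda$. If $r_i<1/2$, Markov's inequality gives $K_i(X<3/4)>1/3$. On the other hand,
\[
\sum_iK_i(X<3/4)=\int_{X<3/4}X\,d\nu\le\tfrac34\cdot16\Delta .
\]
So at most $36\Delta$ indices have $r_i<1/2$. With $d_i=\max\{r_i,1/2\}$, we get
\begin{equation}\label{eq:rows}
\prod_id_i\le\exp\Big(\sum_id_i-M\Big)\le\exp(19\Delta+M-\Lambda).
\end{equation}

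The matrix $A'=(A_{ij}/\sqrt{d_id_j})$ is positive semidefinite and is similar to a substochastic matrix. Its eigenvalues $\sigma_k$ therefore lie in $[0,1]$, and its trace $\tau$ is at most $2\Theta$. Let $z$ be a circular complex Gaussian vector with covariance $A'$. Wick's formula and the AM--GM inequality give
\[
\per A'=\E\prod_i|z_i|^2\le M^{-M}\,\E\Big(\sum_i|z_i|^2\Big)^M .
\]
The $j$th cumulant of $\sum_i|z_i|^2$ is $(j-1)!\sum_k\sigma_k^j\le(j-1)!\,\tau$. Its moments are thus at most those of a Gamma$(\tau)$ variable, and
\[
\per A'\le\frac{\tau(\tau+1)\cdots(\tau+M-1)}{M^M}\le\frac{M!}{M^M}\prod_{j=1}^M\Big(1+\frac\tau j\Big)\le\ee^{-M}(\ee M)^{\tau+1}.
\]
Since $\per A=\per A'\prod_id_i$, the lemma follows from \eqref{eq:per} and \eqref{eq:rows}.
\end{proof}

\subsection{Percolating a Subcritical Graph}
Fix $s\in(0,1)$. Given a tree $C$, root it at a uniformly random vertex and keep each edge with probability $s$. Root each resulting piece at its vertex nearest the original root. Let $K_C$ be the law of the unlabeled rooted forest so obtained, isolated vertices included. We prove the next lemma in Section~\ref{sec:tree}.

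\begin{lemma}\label{lem:tree}
Fix $s\in(0,\alpha)$. If $C$ is a uniformly random tree on $[v]$ and $\bar K=\E K_C$, then $\E\,\Phi(K_C,\bar K)=O(v)$.
\end{lemma}

\begin{proposition}\label{prop:bound}
Fix $b\in(0,1)$ and $s\in(0,\alpha)$. Suppose that $\Adv_D(P,\G_b)=O(1)$ for some $D\ge(\log n)^3$. Then, with probability $1-o(1)$, a graph $H\sim P$ satisfies
\[
\log\Phi(R_sU_H,\G_{sb})\le(\log n)^{4.9}.
\]
\end{proposition}

\begin{proof}
For cyclic $C\in\mathcal C$, let $K_C$ be the point mass at $C$. Put $\nu=\sum_{C\in\mathcal C}\lambda_CK_C$ and $\xi_C=K_C/\nu\in L^2(\nu)$, so that $\sum_C\lambda_C\xi_C=1$.

\medskip\noindent\emph{Step 1: Tame and wild components.}
Among trees on $v$ vertices, $\lambda_C$ is proportional to the number of labelings of $C$. Lemma~\ref{lem:tree}, summed over $v\le L+1$, gives
\[
\sum_{C\in\mathcal C\text{ a tree}}\lambda_C\|\xi_C\|^2=O((\log n)^2).
\]
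For cyclic $C$ we have $\|\xi_C\|^2=1/\lambda_C$. Let $B=(\log n)^{2.5}$. Call $C\in\mathcal C$ \emph{tame} if $\|\xi_C\|^2\le B$, and \emph{wild} otherwise. We claim that
\begin{equation}\label{eq:tame}
\sum_{C\text{ wild}}\lambda_C=o(1),\qquad\sum_{C\text{ tame}}\lambda_C\|\xi_C\|^2=O(B).
\end{equation}
For trees, both bounds follow from the previous display. For every fixed $v_0$, the wild cyclic types with at most $v_0$ vertices have total weight $O(1/B)$, and Lemma~\ref{lem:poisson}(ii) bounds the larger ones. Letting $v_0\to\infty$ gives the first bound. The second holds because cyclic types have total weight $O(1)$.

\medskip\noindent\emph{Step 2: Three statistics under the null.}
Let $f_1$ be the number of wild components plus the number of vertices in components outside $\mathcal C$. Let
\[
f_2=\sum_{C\text{ tame}}N_C\|\xi_C\|^2,\qquad f_3=\|S\|^2,\qquad S=\sum_{C\text{ tame}}(N_C-\lambda_C)\xi_C .
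\]
By Lemma~\ref{lem:poisson}(i), \eqref{eq:factorial} with $j\le2$, and \eqref{eq:tame}, the $L^2(\G_b)$ norms of $f_1$ and $f_2$ are $o(1)$ and $O(B)$, respectively.

For $f_3$ we use Bernstein's inequality in Hilbert space~\cite[Theorem~3.4]{Pin}. If $X_i$ are independent and centered, $\|X_i\|\le a$, and $\sum_i\E\|X_i\|^2\le\sigma^2$, then
\[
\mathbb P\Big(\Big\|\sum_iX_i\Big\|\ge t\Big)\le2\exp\Big(-\frac{t^2}{2\sigma^2+2at}\Big).
\]
Writing Poisson variables as limits of binomials, we apply this to $S$ under $\Pi$, with $a=\sqrt B$ and $\sigma^2=O(B)$. It gives $\Pi(\|S\|>t)\le n^{-10}$ for some $t=O(\sqrt B\log n)$. By Lemma~\ref{lem:poisson}(i) and (iii), $\G_b(\|S\|>t)=O(n^{-9})$. Also $\|S\|\le n\sqrt B+\sqrt\Lambda$ for every graph. Hence $\|f_3\|_{L^2(\G_b)}=O(B(\log n)^2)$.

\medskip\noindent\emph{Step 3: Transfer to $P$.}
Let $C(u)$ be the component of the vertex $u$. We have $S=\sum_uS_u$, where
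\[
S_u=\mathbf 1\{C(u)\text{ tame}\}\frac{\xi_{C(u)}}{\sv(C(u))}-\frac1n\sum_{C\text{ tame}}\lambda_C\xi_C .
\]
The exploration in Lemma~\ref{lem:poisson} determines $S_u$. Thus $f_3=\sum_{u,u'}\langle S_u,S_{u'}\rangle$ is a sum of $n^2$ functions of size $O(B)$, each computed by a $(2L+2)$-exploration. Likewise, $f_1$ and $f_2$ are sums of $n$ such functions. By Lemma~\ref{lem:local} and Markov's inequality, with probability $1-o(1)$ the graph $H\sim P$ satisfies
\begin{equation}\label{eq:good}
f_1=0,\qquad f_2\le(\log n)^3,\qquad f_3\le(\log n)^{4.8}.
\end{equation}

\medskip\noindent\emph{Step 4: The histogram.}
Fix $H$ satisfying \eqref{eq:good}, with components $C_1,\dots,C_M$. Let $\mu_H$ be the law of the histogram of independent samples from $K_{C_1},\dots,K_{C_M}$. In Lemma~\ref{lem:shuffle} we have $\Theta=f_2$ and
\[
\sum_i\xi_{C_i}-1=S-\sum_{C\text{ wild}}\lambda_C\xi_C .
\]
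The last sum takes values in $[0,1]$ and has $\nu$-integral $o(1)$, so $\Delta\le2f_3+o(1)$. Therefore $\log\Phi(\mu_H,\Pi_\nu)=O((\log n)^{4.8})$.

It remains to return to graphs. Let $\Pi_\nu^{(n)}$ be the unnormalized restriction of $\Pi_\nu$ to histograms with $n$ vertices in total. This set contains the support of $\mu_H$. Given such a histogram, forget the roots, apply $R_s$ to the cyclic components, and label the disjoint union uniformly at random. This kernel sends $\mu_H$ to $R_sU_H$.

Applying $K_C$ independently to each point of a sample from $\Pi$ produces $\Pi_\nu$ and preserves the number of vertices. So, by Lemma~\ref{lem:poisson}(iii), the same kernel sends $Z_n\Pi_\nu^{(n)}$ to the $s$-percolation of $\G_b$ restricted to graphs with all components in $\mathcal C$. That measure is at most $\G_{sb}$. Consequently,
\[
\Phi(R_sU_H,\G_{sb})\le\Phi(\mu_H,Z_n\Pi_\nu^{(n)})\le2\,\Phi(\mu_H,\Pi_\nu).\qedhere
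\]
\end{proof}

\subsection{Splitting the Noise}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:cond}, we can choose constants $b$, $\theta$, and $s$ with
\[
\rho c<b<\min\{1,c\},\qquad\frac{\rho c}b<\theta<1,\qquad\frac{\rho^2c}{b\theta^2}<s<\alpha .
\]
Let $W$ be the edge channel with gap $\gamma=\rho c/(b\theta)<1$ and $\mathbb P(1\mid0)=(c-\gamma b)/n$. It is well defined because $\gamma b=\rho c/\theta<c$, and it maps $\G_b$ to $\G_c$. The composition $T_{1-\theta}WR_{b/c}$ preserves $\G_c$ and has gap $\rho$, so it equals $T_\varepsilon$.

Let $P'=R_{b/c}P_n$ and $\mu=WP'$. Their degree-$D_n$ advantages over $\G_b$ and $\G_c$ are at most $\delta_n$. Since $P'$ is symmetric, $\mu=\E_{H\sim P'}WU_H$. The squared correlation of $W$ tends to $\rho^2c/(b\theta^2)<s$. By \eqref{eq:channel}, for large $n$ and every $H$,
\[
\Phi(WU_H,\G_c)\le\Phi(R_sU_H,\G_{sb}).
\]
Let $\mu_0$ be the part of the mixture $\mu$ coming from graphs $H$ that satisfy the conclusion of Proposition~\ref{prop:bound}. Then $\mu-\mu_0$ has mass $o(1)$, and by convexity $\Phi(\mu_0,Q_n)\le\exp((\log n)^{4.9})$. Lemma~\ref{lem:smooth}, with noise rate $1-\theta$ and $d=\lfloor(\log n)^5/2\rfloor$, completes the proof.
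\end{proof}

\section{The Information in a Percolated Tree}\label{sec:tree}

The edges of a uniform tree are dependent, but the values of a uniform mapping are independent. We prove Lemma~\ref{lem:tree} by bounding the corresponding quantity for mappings and then conditioning on the mapping being a tree.

\subsection{Random Mappings}
Let $\phi:[v]\to[v]$ be uniformly random. Keep each value with probability $s$ to obtain a partial map $\eta$, viewed as a directed graph with arcs $i\to\eta(i)$. Permutations of $[v]$ act on both objects by relabeling. Let $K^*_\phi$ be the law of the isomorphism class of $\eta$ given $\phi$, and let $\bar K^*=\E K_\phi^*$.

\begin{lemma}\label{lem:map}
For fixed $s\in(0,\alpha)$, the quantity $I^*:=\E\,\Phi(K^*_\phi,\bar K^*)$ is bounded uniformly in $v$.
\end{lemma}

\begin{proof}
Let $J$ be conditional expectation given $\phi$, as an operator from functions of $\eta$ to functions of $\phi$. It commutes with relabeling. The functions $\mathbf 1\{\eta\in y\}/\sqrt{\bar K^*(y)}$, indexed by classes $y$, form an orthonormal basis of the invariant functions of $\eta$. Hence $I^*$ is the squared Hilbert--Schmidt norm of $J$ on invariant functions, which is the trace of $JJ^*$ on invariant functions.

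The operator $JJ^*$ resamples each value of $\phi$ with probability $1-s$. Its eigenspace with eigenvalue $s^k$ is spanned by the functions
\[
\prod_{i\in\operatorname{dom}\eta}\big(\mathbf 1\{\phi(i)=\eta(i)\}-1/v\big),
\]
where $\eta$ ranges over partial maps with $k$ arcs. The invariant part of this eigenspace is spanned by their orbit sums. Its dimension is thus at most the number of classes with $k$ arcs.

A class is determined by the multiset of its components that contain an arc. If $m_j$ counts the connected classes with $j$ arcs, then
\[
I^*\le\prod_{j\ge1}(1-s^j)^{-m_j}.
\]
A connected partial map with $j$ arcs is either a rooted tree on $j+1$ vertices, or a rooted tree on $j$ vertices with one extra arc leaving the root. By Otter's theorem, $m_j\le(1/\alpha+o(1))^j$. The product converges because $s<\alpha$.
\end{proof}

\subsection{From Mappings to Trees}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
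Let $t$ be uniform among the $v^{v-1}$ rooted trees on $[v]$, with edges directed toward the root. Let $K'_t$ be the law of the class of its $s$-percolation. Since $K_C$ is the average of $K'_t$ over the choice of root, by convexity it suffices to bound $\E\,\Phi(K'_t,\bar K)$.

Let $\phi_t$ send each vertex to its parent and fix the root. Erasing values of $\phi_t$ yields a forest exactly when the loop is erased. So $K^*_{\phi_t}(y)=(1-s)K'_t(y)$ for every rooted forest $y$.

A rooted forest on $[v]$ with $k$ arcs is contained in exactly $v^{v-k-1}$ rooted trees~\cite[Lemma~1]{Pit}. It therefore arises from a random rooted tree with probability $s^k(1-s)^{v-1-k}v^{-k}$. It arises from a random mapping with probability $s^k(1-s)^{v-k}v^{-k}$. Thus $\bar K^*(y)=(1-s)\bar K(y)$ for rooted forests $y$.

The maps $\phi_t$ form a fraction $1/v$ of all maps. Keeping only these maps, and only forest classes, in the sum defining $I^*$ gives
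\[
I^*\ge\frac{1-s}v\,\E\,\Phi(K'_t,\bar K).
\]
Lemma~\ref{lem:map} completes the proof.
\end{proof}

\appendix

\section{A Low-Degree--Statistical Gap below the Threshold}

We prove Theorem~\ref{thm:converse}. Write $D=D_n$, $p=c/n$, and $\chi_S=\chi_S^c$. For a nonempty unlabeled graph $F$ without isolated vertices, let $\psi_F$ be the sum of $\chi_S$ over all copies $S$ of $F$, normalized to have $L^2(Q_n)$ norm $1$. For symmetric $P$,
\[
\Adv_D(P,Q_n)^2=\sum_{\se(F)\le D}(\E_P\psi_F)^2,
\]
and the sum has at most $(2D)^{2D}$ terms.

\subsection{A Random Codebook}
Call $(H,G)$ a \emph{correlated pair} if $H\sim Q_n$ and $G$ is obtained from $H$ by $T_\varepsilon$.

\begin{lemma}\label{lem:test}
If $\rho c>1$ or $\rho^2>\alpha$, there is a set $\mathcal A$ of pairs $(H,G)$, invariant under relabeling $G$, that contains a correlated pair with probability $1-o(1)$ and satisfies $(Q_n\otimes Q_n)(\mathcal A)\le\ee^{-D^2}$.
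\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Draw $M=\lceil\ee^{D^2/2}\rceil$ independent graphs $H_i\sim Q_n$, and set
\[
P_n=\frac1M\sum_iU_{H_i},\qquad E=\{G:(H_i,G)\in\mathcal A\text{ for some }i\}.
\]
The functions $\psi_F$ are centered with unit variance, so $\E\Adv_D(P_n,Q_n)^2\le(2D)^{2D}/M=o(1)$. By Lemma~\ref{lem:test}, $\E\,Q_n(E)\le M\ee^{-D^2}=o(1)$ and $\E\,T_\varepsilon P_n(E^c)=o(1)$. Some realization of the $H_i$ makes all three quantities $o(1)$.
\end{proof}

\subsection{Testing for Correlation}

\begin{proof}[Proof of Lemma~\ref{lem:test} when $\rho c>1$]
The edges of $H$ that are not resampled form a copy of $\G_{\rho c}$ inside both graphs. For some constant $\eta>0$, with probability $1-o(1)$ its giant component has at least $\eta n$ more edges than vertices~\cite{ER}. Let $\mathcal A$ be the event that $H$ and $G$ have isomorphic subgraphs with $v$ vertices and $j=v+\lceil\eta n\rceil$ edges, for some $v$. For independent graphs, a union bound gives probability at most
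\[
\sum_{v\le n}2^nn^v\binom{n^2}jp^{2j}\le\sum_{v\le n}2^nn^v\Big(\frac{\ee c^2}{\eta n}\Big)^j=\ee^{O(n)}n^{-\eta n}\le\ee^{-D^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test} when $\rho^2>\alpha$]
Let $k=\lceil(\log n)^{2/5}\rceil$ and $r=2D^2$, so that $\log r=o(k)$ and $k\log(rk)=o(\log n)$. Let $\mathcal T$ be the set of unlabeled trees with $k$ edges. Its size $N$ satisfies $N=n^{o(1)}$ and $\rho^{2k}N=\ee^{\Omega(k)}$.

We first bound joint cumulants. Let $3\le j\le r$, let $F_1,\dots,F_j\in\mathcal T$, and let each $G_i$ be one of the two graphs of a correlated pair. We claim that, uniformly,
\begin{equation}\label{eq:cum}
\big|\operatorname{cum}\big(\psi_{F_1}(G_1),\dots,\psi_{F_j}(G_j)\big)\big|\le n\,\big(n^{-1/2+o(1)}\big)^j .
\end{equation}
Expand multilinearly over copies $S_i$ of $F_i$. Different vertex pairs are independent, so a term vanishes unless $U=\bigcup_iS_i$ is connected. In that case $\sv(U)\le\se(U)+1$.

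A product of $m\ge1$ factors $\chi_{\{e\}}(G_i)$ at one pair $e$ has expectation at most $p^{1-m/2}$ in absolute value. It is zero for $m=1$, and for $m\ge2$ we use $|\chi_{\{e\}}|\le p^{-1/2}$ and Cauchy--Schwarz. The moment formula for cumulants therefore bounds each term by $j^jp^{\se(U)-jk/2}$.

At most $n^v(j(k+1))^{j(k+1)}$ tuples have $\sv(U)=v$, and $n^vp^{\se(U)}\le n\max\{1,c\}^{jk}$. Each tree has at least $(n/(k+1))^{k+1}$ copies, so its normalizing factor times $p^{-k/2}$ is at most $n^{-1/2}\ee^{O(k\log k)}$. Multiplying these bounds and summing over $v\le j(k+1)$ gives \eqref{eq:cum}.

Now let $Y=\sum_{F\in\mathcal T}\psi_F(H)\psi_F(G)$ and
\[
\mathcal A=\Big\{Y\ge\tfrac12\rho^kN,\quad\sum_{F\in\mathcal T}\psi_F(H)^2\le kN\Big\}.
\]
For a correlated pair, $\E\,\psi_F(H)\psi_{F'}(G)=\rho^k\mathbf 1\{F=F'\}$. Hence $\E Y=\rho^kN$, and \eqref{eq:cum} with $j=4$ gives $\operatorname{Var}Y\le2N+N^2n^{-1+o(1)}=o((\E Y)^2)$. By the inequalities of Chebyshev and Markov, $\mathcal A$ holds with probability $1-o(1)$.

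For an independent pair, condition on $H$. Then $\mathcal A$ requires $X:=\sum_Fa_F\psi_F(G)\ge t:=\frac12\rho^k\sqrt{N/k}$ for a unit vector $a$ that depends only on $H$. The variable $X$ has mean $0$ and variance $1$. Since $\sum_F|a_F|\le\sqrt N=n^{o(1)}$, \eqref{eq:cum} shows that its cumulants of order $3,\dots,r$ are at most $1$ in absolute value. So $\E X^r$ is at most the number of partitions of $[r]$, which is at most $r^r$. As $t=\ee^{\Omega(k)}\ge\ee r$, we conclude that $\mathbb P(X\ge t)\le\ee^{-r}\le\ee^{-D^2}$.
\end{proof}

\section{A Polynomial-Time Test at Small Noise}

We prove Theorem~\ref{thm:efficient}.

\subsection{Construction of the Planted Distribution}
Let $q=2^\ell$, and identify $\mathbb F_q^2$ with $\{0,1\}^{2\ell}$. For $z\in\mathbb F_q^2$, form a tree $C_z$ from the path $u_0u_1\cdots u_{4\ell+5}$ by attaching one leaf to $u_2$ and one leaf to $u_{2i+1+z_i}$ for each $1\le i\le2\ell$. This path is the unique longest path of $C_z$, and the leaf at $u_2$ fixes its orientation. So the trees $C_z$ have no nontrivial automorphisms, and $z$ can be read from the unlabeled tree in polynomial time. Each has $v=6\ell+7$ vertices.

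By \eqref{eq:lambda} with $b=c$, all these trees have weight $\lambda=(n/c-1)(c\ee^{-c})^v$. Increasing $\ell$ by one multiplies $q\lambda$ by the constant $2(c\ee^{-c})^6\le2\ee^{-6}$. Choose the least $\ell$ with $q\lambda\le1$. Then $q\lambda=\Theta(1)$ and $n^{\Omega(1)}\le q\le n^{1/7}$. Let $D_n=\lfloor\sqrt q\rfloor$.

Draw $G\sim Q_n$ and a uniformly random polynomial $f$ over $\mathbb F_q$ of degree less than $D_n$. Call $x\in\mathbb F_q$ \emph{single} if exactly one component of $G$ has a type $C_{(x,y)}$, $y\in\mathbb F_q$. For each single $x$, replace that component by a uniformly random copy of $C_{(x,f(x))}$ on the same vertex set. Let $P_n$ be the law of the result. It is symmetric.

\subsection{Low-Degree Indistinguishability}
Condition on the set of single $x$, on the vertex sets of their components, and on the rest of the graph. Under $Q_n$, these components are independent uniform copies of trees $C_{(x,y)}$ with uniform $y$, because all the $C_z$ have the same numbers of edges and of labelings. Under $P_n$, any $D_n$ of them have this same joint law, because the values of $f$ are $D_n$-wise independent. A monomial of degree $D_n$ involves at most $D_n$ of these components. Hence $\Adv_{D_n}(P_n,Q_n)=0$.

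\subsection{The Test}
Let $\mathcal S$ be the set of $z$ for which $C_z$ is a component of the input, and let $t=\lceil q^{4/5}\rceil$. Declare the input planted if $|\mathcal S|\le q\log q$ and some polynomial of degree less than $D_n$ passes through $t$ points of $\mathcal S$. The Guruswami--Sudan algorithm~\cite{GS} lists all such polynomials in time polynomial in $q$ whenever $t>\sqrt{D_n|\mathcal S|}$, which holds here.

Under $Q_n$, \eqref{eq:factorial} applies because $tv=o(\sqrt n)$. The test errs with probability at most
\[
2q^{D_n}\binom qt\lambda^t\le\frac{2q^{D_n}}{t!}=o(1).
\]

Under $T_\varepsilon P_n$, the advantage is still zero. Lemma~\ref{lem:local} and \eqref{eq:factorial} give $\E|\mathcal S|=O(q)$, so $|\mathcal S|\le q\log q$ with probability $1-o(1)$.

It remains to find $t$ points on $f$. By \eqref{eq:factorial} and the method of moments, the numbers of components of $G$ with first coordinates $x$ and $x'\ne x$ are asymptotically independent Poisson variables with mean $q\lambda=\Theta(1)$, uniformly in $x,x'$. By Chebyshev's inequality, $\Omega(q)$ elements are single with probability $1-o(1)$.

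A replaced component survives if the noise changes no pair that meets it. For $\varepsilon\le1/(300(1+c))$, this has probability at least
\[
(1-\varepsilon)^v(1-\varepsilon c/n)^{vn}\ge\ee^{-2\varepsilon(1+c)v}\ge q^{-1/10}.
\]
Two such events share only $v^2$ pairs, all of them nonedges, so their joint probability is $1+O(v^2/n)$ times the product of their probabilities. By Chebyshev's inequality again, $\Omega(q^{9/10})\ge t$ components survive with probability $1-o(1)$. Each gives a point $(x,f(x))\in\mathcal S$, so the test succeeds.\qed

\begin{thebibliography}{MWXY24}
\bibitem[BHJK25]{BHJK} R.-D. Buhai, J.-T. Hsieh, A. Jain, and P. K. Kothari. The quasi-polynomial low-degree conjecture is false. FOCS 2025. arXiv:2505.17360.
\bibitem[CL26a]{CL} X. Chen and S. Li. Rigorous low-degree implications for planted subgraph detection: noise and treewidth. arXiv:2608.06279.
\bibitem[CL26b]{CL2} X. Chen and S. Li. Low-degree hardness rules out eigenvalue tests but not eigenvector tests. arXiv:2611.34728.
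\bibitem[DD22]{DD} J. Ding and H. Du. Detection threshold for correlated Erd\H{o}s--R\'enyi graphs via densest subgraphs. arXiv:2203.14573.
\bibitem[EI20]{EI} A. Eskenazis and P. Ivanisvili. Polynomial inequalities on the Hamming cube. \emph{Probab. Theory Related Fields} 178, 2020.
\bibitem[ER60]{ER} P. Erd\H{o}s and A. R\'enyi. On the evolution of random graphs. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5, 1960.
\bibitem[Fen25]{Feng} C. Feng. Strong detection threshold for correlated Erd\H{o}s--R\'enyi graphs with constant average degree. arXiv:2506.12752.
\bibitem[GMS22]{GMS} L. Ganassali, L. Massouli\'e, and G. Semerjian. Statistical limits of correlation detection in trees. arXiv:2209.13723.
\bibitem[GS99]{GS} V. Guruswami and M. Sudan. Improved decoding of Reed--Solomon and algebraic-geometry codes. \emph{IEEE Trans. Inform. Theory} 45, 1999.
\bibitem[HKK+26]{HKK} J.-T. Hsieh, D. M. Kane, P. K. Kothari, J. Li, S. Mohanty, and S. Tiegel. Rigorous implications of the low-degree heuristic. STOC 2026. arXiv:2601.05850.
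\bibitem[HN24]{HN} Y. Han and J. Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341.
\bibitem[Hop18]{Hop} S. B. Hopkins. \emph{Statistical Inference and the Sum of Squares Method}. PhD thesis, Cornell University, 2018.
\bibitem[HW21]{HW} J. Holmgren and A. S. Wein. Counterexamples to the low-degree conjecture. ITCS 2021.
\bibitem[KWB22]{KWB} D. Kunisky, A. S. Wein, and A. S. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. In \emph{Mathematical Analysis, its Applications and Computation}, Springer, 2022.
\bibitem[Mao26]{Mao} S. Mao. The polynomial-time low-degree conjecture is false. arXiv:2607.20318.
\bibitem[MN14]{MN} M. Mendel and A. Naor. Nonlinear spectral calculus and super-expanders. \emph{Publ. Math. IH\'ES} 119, 2014.
\bibitem[MWXY24]{MWXY} C. Mao, Y. Wu, J. Xu, and S. H. Yu. Testing network correlation efficiently via counting trees. \emph{Ann. Statist.} 52, 2024.
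\bibitem[Ott48]{Ott} R. Otter. The number of trees. \emph{Ann. of Math.} 49, 1948.
\bibitem[Pin94]{Pin} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22, 1994.
\bibitem[Pis82]{Pis} G. Pisier. Holomorphic semi-groups and the geometry of Banach spaces. \emph{Ann. of Math.} 115, 1982.
\bibitem[Pit99]{Pit} J. Pitman. Coalescent random forests. \emph{J. Combin. Theory Ser. A} 85, 1999.
\end{thebibliography}

\end{document}
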